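\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\nab}{\nabla}
\newcommand{\g}{\mathsf{g}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\div}{\mathsf{div}}
\DeclareMathOperator{\supp}{supp}

\title{On clogged diffusions with fractional pressure in the whole space:\\ solvability, loss of mass and self-similarity}
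\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the porous medium equation with a fractional pressure and a clogged flux law $\mu^{-m}$ has solutions of finite mass on $\R^d$. Let $\al\in(0,2)$ be the order of the diffusion. If $md\ge\al$, there are none, even for a short time. If $md<\al$, every finite measure launches a global solution with constant mass, and a compactly supported measure also launches solutions that lose mass at any prescribed rate. We then exhibit a comparison principle between even solutions and radial barriers. It implies that even solutions converge to a Barenblatt profile in every dimension when $md<\al$, and it gives the exact lifespan for even data with critical tails when $md>\al$.
\end{abstract}

\section{Introduction.}

We study the Cauchy problem for
\begin{equation}\label{eq:main}
\p_t\mu-\div(\mu^{-m}\nab\g\ast\mu)=0,\qquad (t,x)\in(0,T)\times\R^d,\qquad m>0,
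\end{equation}
where $d\ge1$ and $\g(x)=|x|^{-s}/s$ with $(d-2)_+<s<d$. We set $\al:=s-d+2\in(0,2)$, and write the field $-\nab\g\ast\mu$ and its divergence as
\[
V[\mu](x):=\int\frac{x-y}{|x-y|^{d+\al}}\mu(y)\,dy,\qquad \A\mu(x):=\div V[\mu](x)=\al\int\frac{\mu(x)-\mu(y)}{|x-y|^{d+\al}}\,dy .
\]
The integrals are principal values, on the diagonal and at infinity, and $\A$ is a positive multiple of $(-\Delta)^{\al/2}$.

The coefficient $\mu^{-m}$ is infinite in vacuum. A solution of finite mass is close to vacuum outside a large ball, where it still feels the repulsion of its own bulk. Whether the mass can be retained is therefore a question about spatial infinity, and it has to be answered for an equation with no general comparison principle.

\subsection{Related works.}

\paragraph{Fractional pressures.}
With $\mu$ in place of $\mu^{-m}$, weak solutions and their convergence to self-similar profiles are due to Caffarelli and V\'azquez \cite{CV1,CV2}. Stan, del Teso and V\'azquez \cite{STV19} obtained existence for all positive powers of $\mu$, and the large time behavior in dimension one. Uniqueness in several dimensions is listed as open in \cite{FV}. For the Coulomb potential and positive powers, entropy solutions on the torus are studied in \cite{CE}.

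For negative powers, self-similar solutions on $\R^d$ were found in \cite{STV15}. The closest work to ours is that of Chodron de Courcel \cite{CdC}, who built solutions of \eqref{eq:main} on the torus for every $m>0$. His proof rests on a lower barrier that depends on the size of the domain. He left the whole space aside, and predicted that solutions there generically vanish in finite time when $m$ is large. We know of no existence theory for \eqref{eq:main} on $\R^d$.

\paragraph{Singular diffusions.}
The local counterpart $\p_t\mu=\div(\mu^{-m}\nab\mu)$ is well understood; see \cite{V06}. When $d\ge3$, integrable solutions conserve mass for $md\le2$, can vanish in finite time for $2/d<m<1$, and do not exist for $m\ge1$ \cite{V92}. Non-uniqueness caused by a flux at infinity occurs for some $m\ge1$ in dimensions one and two \cite{RV,DP95}. Solvability for slowly decaying data is studied in \cite{DP97}. Non-existence for singular fractional filtration equations is proved in \cite{BSV}. All these equations have a comparison principle.

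\subsection{Main results.}

Write $\jb x=(1+|x|^2)^{1/2}$ and
\[
\E(z,h):=\frac\al2\iint\frac{(z(x)-z(y))(h(x)-h(y))}{|x-y|^{d+\al}}\,dx\,dy .
\]
Statements involving $t$ hold for almost every $t$, and limits in $t$ are essential limits. We use Kru\v zkov's admissibility condition \cite{Kr}, in the weak form satisfied by vanishing viscosity limits.

\begin{mydef}\label{def}
Let $\mu\in L^2_{loc}((0,T),H^{\al/2}_{loc})$ be positive almost everywhere. Assume that either $\mu\in L^\infty((0,T),L^1)$ (\emph{finite mass}), or $\mu$ is bounded and even in $x$. We call $\mu$ an \emph{entropy solution} if:
\begin{enumerate}[label=$(\alph*)$]
\item $(\mu-k)_+\in L^\infty_{loc}((0,T),L^1)\cap L^2_{loc}((0,T),H^{\al/2})$ for all $k>0$;
\item $\mu^{-m}V[\mu]\in L^1_{loc}$ and \eqref{eq:main} holds in distributions;
\item for all nonnegative $\phi(t,x,k)\in C_c^\infty((0,T)\times\R^d\times(0,\infty))$,
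\begin{equation}\label{eq:entropy}
\iiint_{\mu>k}\Big[(\mu-k)\p_t\phi+(\mu^{-m}-k^{-m})V[\mu]\cdot\nab\phi\Big]\,dk\,dx\,dt\ge\int\E\Big(\mu,\int_0^\mu k^{-m}\phi\,dk\Big)dt .
\end{equation}
\end{enumerate}
In the finite mass case, the datum $\mu_0$ is the narrow limit of $\mu(t)$ as $t\to0$. In the other case, we ask that $(\mu(t)-k)_+\to(\mu_0-k)_+$ in $L^1$ for all $k>0$.
\end{mydef}

When $md<\al$, we set
\[
\be:=\frac1{\al-md},\qquad b:=\frac{d+\al}{1+m},\qquad\text{so that}\quad d<b<\frac\al m .
\]
Our first theorem settles solvability in the class of finite mass.

\begin{thm}[Finite mass]\label{thm:mass}
Let $\mu_0\ge0$ be a measure of mass $M_0\in(0,\infty)$.
\begin{enumerate}[label=$(\roman*)$]
\item (non-existence) If $md\ge\al$, there is no entropy solution of finite mass on any time interval.
\item (global existence) If $md<\al$, there is an entropy solution on $(0,\infty)$ with datum $\mu_0$ and constant mass $M_0$. For each $T<\infty$ there is $c_T>0$, depending also on $\mu_0$, such that
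\[
c_T\,t^{\frac1{1+m}}\jb x^{-b}\le\mu(t,x)\le CM_0^{\al\be}\,t^{-d\be},\qquad 0<t\le T.
\]
\item (prescribed loss of mass) Let $md<\al$, let $\mu_0$ have compact support, and let $T\in(0,\infty]$. For every positive nonincreasing $M\in C^1([0,T))$ with $M(0)=M_0$, there is an entropy solution on $(0,T)$ with datum $\mu_0$ and $\int\mu(t)\,dx=M(t)$.
\end{enumerate}
The solutions in $(ii)$ and $(iii)$ can be taken even if $\mu_0$ is even.
\end{thm}

\begin{remark}
For integrable data, the outcome differs from the prediction of \cite{CdC} and from the local theory. When $m$ is large, the solution cannot even start. Extinction in finite time occurs when $m$ is \emph{small}, at whichever time one chooses. In particular, a datum in $C_c^\infty$ has infinitely many entropy solutions, in every dimension. The mass of an entropy solution never increases, by \eqref{eq:level} below, so $(iii)$ describes all possible $C^1$ mass functions.
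\end{remark}

For $md<\al$ and $N>0$, let $\B_N(t,x)=t^{-d\be}B_N(t^{-\be}x)$ be the radial self-similar solution of mass $N$ from \cite{STV15}, recalled in Section \ref{sec:ss}. We put $\B_0=0$.

\begin{thm}[Self-similar behavior]\label{thm:ss}
Let $md<\al$, and let $\mu$ be any even entropy solution of finite mass on $(0,\infty)$, with datum $\mu_0$.
\begin{enumerate}[label=$(\roman*)$]
\item (comparison) For every $N$, the map $t\mapsto\int(\mu(t)-\B_N(t))_+dx$ is nonincreasing.
\item (convergence) If $N=\lim_{t\to\infty}\int\mu(t)\,dx$, then $\|\mu(t)-\B_N(t)\|_{L^1}\to0$ as $t\to\infty$.
\item (fundamental solution) If $\mu_0=N\delta_0$ and the mass is constant, then $\mu=\B_N$.
\end{enumerate}
\end{thm}

When $md>\al$, a solution needs a reservoir of infinite mass. Set $q:=\al/m<d$, and define $\kappa>0$ by $V[|x|^{-q}]=\kappa\,x|x|^{-q-\al}$.

\begin{thm}[Lifespan]\label{thm:life}
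Let $md>\al$. Let $\mu_0$ be even, continuous and positive, and let it tend to $0$ at infinity. Denote by $A_-$ and $A_+$ the lower and upper limits of $|x|^q\mu_0(x)$ as $|x|\to\infty$, and set
\[
T_\pm:=\frac{A_\pm^m}{\kappa\,(md-\al)}\in[0,\infty].
\]
If $T_->0$, there is a bounded even entropy solution on $(0,T_-)$ with datum $\mu_0$. If $T>T_+$, there is none on $(0,T)$. In particular, the maximal lifespan is exactly $T_+=T_-$ when $|x|^q\mu_0$ has a limit.
\end{thm}

\begin{remark}
Theorem \ref{thm:mass} needs no symmetry. Theorems \ref{thm:ss} and \ref{thm:life} need $\mu(t,-x)=\mu(t,x)$, but not radial symmetry. We have not been able to remove this assumption, and we do not prove uniqueness of the mass-preserving solution for general data. To our knowledge, Theorem \ref{thm:ss} is the first result on convergence to a self-similar profile for non-radial solutions with a super-Coulombic pressure and a nonlinear mobility in dimension $d\ge2$.
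\end{remark}

The proofs compare $\mu$ with a smooth barrier through a linear integral operator. Its kernel is positive near the diagonal, as in the contact argument of \cite{CV1}, but changes sign at long range. The new observation is that, for clogged mobilities, the negative part at a point $y$ is dominated by the positive part at $-y$.

\section{Key estimates.}

For a smooth function $F>0$, set
\begin{equation}\label{eq:L}
\begin{gathered}
\Lo_Fz(x):=-\div(F\,V[z])(x)=\int K_F(x,y)\,(z(y)-z(x))\,dy,\\
K_F(x,y):=\frac{\al F(x)+(y-x)\cdot\nab F(x)}{|x-y|^{d+\al}} .
\end{gathered}
\end{equation}
If a smooth $\mu$ touches $\psi$ at $x$, then $\div(\mu^{-m}\nab\g\ast\mu)(x)=\Lo_{\psi^{-m}}\mu(x)$.

We will use two bounds on the contribution of $\{|x-y|>1\}$ to $V[z](x)$. It is bounded when $z$ is the sum of a constant and an integrable function. It is at most $C\|z\|_\infty\jb x^{1-\al/2}$ when $z$ is bounded and even, as one sees by pairing $y$ with $-y$ for $|y|>2\jb x$.

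\begin{lemma}[Antipodal positivity]\label{lem:anti}
Let $F$ be radial, with $0\le x\cdot\nab F\le\al F$. If $z\ge0$ is even and $z(x)=0$, then
\[
\Lo_Fz(x)\ge\big(\al F(x)-x\cdot\nab F(x)\big)\int\frac{z(y)}{(|x|+|y|)^{d+\al}}\,dy\ge0 .
\]
\end{lemma}

\begin{proof}
Write $\nab F(x)=\lambda x$ with $\lambda\ge0$. The numerator of $K_F$ is $(\al F-x\cdot\nab F)+\lambda\,x\cdot y$. Average over $y$ and $-y$, and note that
\[
(x\cdot y)\big(|x-y|^{-d-\al}-|x+y|^{-d-\al}\big)\ge0 .\qedhere
\]
\end{proof}

The next lemma is an integrated contact argument, valid for every entropy solution.

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $\mu$ be an entropy solution. Let $\psi(t,x)$ be smooth, with $\inf\psi>0$ and with $\psi$, $\p_t\psi$, $\jb x\nab\psi$, $\nab^2\psi$ bounded. Assume either that $\mu$ has finite mass and $\psi$ is a constant plus an integrable function, or that $\mu$ and $\psi$ are bounded and even. Set $F=\psi^{-m}$, $w=\mu-\psi$ and $E=\{x:w>0\}$. Then, in distributions,
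\begin{equation}\label{eq:kato}
\frac d{dt}\int w_+\,dx+\mathcal D\le\int_E(\Lo_F\psi-\p_t\psi)\,dx,\qquad
\mathcal D:=\int_{E^c}\Lo_Fw_+\,dx+\int_E\Lo_Fw_-\,dx .
\end{equation}
\end{lemma}

In $\mathcal D$, the operator is applied to a nonnegative function at points where that function vanishes. The proof shows that $\mathcal D$ is well defined in $(-\infty,+\infty]$.

\begin{proof}
Let $\theta\ge0$ be smooth, of integral one, and compactly supported in $(0,\delta)$. Put $F_\sigma=(\psi+\sigma)^{-m}$, $w^\sigma=w-\sigma$, $E_\sigma=\{w>\sigma\}$, and
\[
H=\int\theta(\sigma)F_\sigma\indic_{E_\sigma}\,d\sigma,\qquad G=\int\theta(\sigma)\nab F_\sigma\indic_{E_\sigma}\,d\sigma .
\]
Take $\phi=\zeta(t)\zeta_1(x/R)\theta(k-\psi)$ in \eqref{eq:entropy}, with $\zeta_1$ a cutoff, and integrate by parts in $k$. Letting $R\to\infty$ gives
\begin{equation}\label{eq:kato1}
\frac d{dt}\iint\theta(\sigma)w^\sigma_+\,dx\,d\sigma\le-\int\theta(\sigma)\int_{E_\sigma}\p_t\psi\,dx\,d\sigma-\E(\mu,H)-\int V[\mu]\cdot G\,dx .
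\end{equation}
To justify this limit, let $k_0=\frac12\inf\psi$ and $\tilde\mu=(\mu-k_0)_+$. The set $E$ has finite measure, and
\[
|\mu(x)-\mu(y)|\le2|\tilde\mu(x)-\tilde\mu(y)|\qquad\text{for }x\in E .
\]
Moreover $H\in L^2_{loc}H^{\al/2}$, since it is a Lipschitz function of $(\tilde\mu,x)$ that is bounded and vanishes off $E$. So $\E(\mu,H)$ converges absolutely, and the contribution of $\{|x-y|<1\}$ to $V[\mu]$ is integrable on $E$. By the bounds on the remaining part of $V[\mu]$, the term containing $\nab\zeta_1$ is $O(R^{-\al/2})$.

Let $\Lo^r$ denote the integral \eqref{eq:L} restricted to $|x-y|>r$. By the same absolute convergence, the last two terms of \eqref{eq:kato1} add up to
\[
\lim_{r\to0}\int\theta(\sigma)\int_{E_\sigma}\Lo^r_{F_\sigma}\mu\,dx\,d\sigma .
\]
Let $\mathcal D^r_\sigma$ be $\mathcal D$ computed with $\Lo^r$ and $\psi+\sigma$. Since $\mu=\psi+\sigma+w^\sigma_+-w^\sigma_-$,
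\[
\int_{E_\sigma}\Lo^r_{F_\sigma}\mu=\int_{E_\sigma}\Lo^r_{F_\sigma}\psi+\int_{\R^d}\Lo^r_{F_\sigma}w^\sigma_+-\mathcal D^r_\sigma .
\]
We have $K_F(x,y)=-\div_x\big(F(x)(x-y)|x-y|^{-d-\al}\big)$. Hence the divergence theorem gives, for $z\in L^1$,
\[
\int\Lo^r_Fz\,dx=r^{-\al}\int z(y)\int_{\mathbb S^{d-1}}\big(F(y+r\omega)-F(y)\big)\,d\omega\,dy=O(r^{2-\al})\|z\|_{L^1}.
\]
So the middle term disappears as $r\to0$.

Finally, there is $r_0>0$ such that $K_{F_\sigma}\ge0$ for $|x-y|<r_0$. Fatou's lemma applies to that part of $\mathcal D_\sigma^r$, as $r\to0$ and then $\delta\to0$. Because $|\nab F_\sigma|\le C\jb x^{-1}$, the part $|x-y|\ge r_0$ is bounded by $C(\|w_+\|_{L^1}+|E|)$, and it passes to the limit by dominated convergence. So does the term $\Lo^r_{F_\sigma}\psi$.
\end{proof}

Our last estimate limits the speed at which mass spreads. It uses no lower bound on $\mu$ and no symmetry.

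\begin{lemma}[Localization]\label{lem:loc}
Let $md<\al$. Let $\chi\ge0$ be smooth, with $\chi(x)=|x|^{mb}$ for large $|x|$. If $\mu$ is an entropy solution with datum $\mu_0$ and mass at most $M_0$, then for all $A>0$,
\begin{equation}\label{eq:loc}
\int\big(\mu(t)-A\chi^{-1/m}\big)_+dx\le\mu_0(\supp\chi)+C_\chi A^{-m}M_0\,t .
\end{equation}
Here $\chi^{-1/m}=+\infty$ on $\{\chi=0\}$.
\end{lemma}

\begin{proof}
Let $\delta,\ep\in(0,1)$. Put $\Psi=A(\chi+\delta)^{-1/m}$, which is integrable because $b>d$, and apply Lemma \ref{lem:kato} with $\psi=\Psi+\ep$. Constants below depend on $\chi$, but not on $A,\delta,\ep$. Set
\[
\ell(x)=c\,\jb x\min\big(1,\sqrt{\chi(x)+\delta}\big).
\]
Since $\chi\ge0$, we have $|\nab\chi|\le C\sqrt\chi$ on compact sets. Thus, for $c$ small and $y\in B(x,\ell(x))$, we have $K_F(x,y)\ge0$ and $|\nab^j\Psi(y)|\le C\Psi(x)\ell(x)^{-j}$ for $j=1,2$. Moreover,
\[
F\le A^{-m}(\chi+\delta),\qquad|\nab F|\le CF/\ell .
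\]

For $x\in E$, the function $\psi-w_-=\min(\mu,\psi)$ touches $\psi$ from below at $x$. We use Taylor's formula for $\psi$ inside $B(x,\ell(x))$. Outside this ball, we use that the integral of $K_F(x,\cdot)$ is positive, its odd part contributing zero. This gives
\[
\Lo_F(\psi-w_-)(x)\le CF\Psi\ell^{-\al}(x)+\int_{|x-y|>\ell(x)}|K_F(x,y)|\,\mu(y)\,dy .
\]
For $x\notin E$, the quantity $-\Lo_Fw_+(x)$ is bounded above by the last integral. Since $\Psi\le\mu$ on $E$, \eqref{eq:kato} yields
\[
\frac d{dt}\int w_+\le CM_0\Big(\sup_xF\ell^{-\al}+\sup_y\int_{\{x:|x-y|>\ell(x)\}}|K_F(x,y)|\,dx\Big).
\]
On a large ball we have $F\le CA^{-m}\ell^2$. There, $F\ell^{-\al}\le CA^{-m}$, and the integrand is at most
\[
CA^{-m}\min(1,|x-y|)\,|x-y|^{1-d-\al}.
\]
Outside this ball, $F\ell^{-\al}\le CA^{-m}\jb x^{mb-\al}$ and the integrand is at most $CA^{-m}\jb x^{mb-\al-d}$. As $mb<\al$, we obtain $\frac d{dt}\int w_+\le CA^{-m}M_0$. Integrate from $t_0>0$, and let $\ep$, $\delta$ and $t_0$ tend to $0$ in this order.
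\end{proof}

\section{Solutions of finite mass.}

\subsection{Non-existence.}

Take $\psi\equiv k$ in Lemma \ref{lem:kato}, and write $E_k=\{\mu(t)>k\}$. We get
\begin{equation}\label{eq:level}
\frac d{dt}\int(\mu-k)_+dx+\al k^{-m}I(k,t)\le0,\qquad I(k,t):=\int_{E_k}\int_{E_k^c}\frac{\mu(x)-\mu(y)}{|x-y|^{d+\al}}\,dy\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mass} $(i)$]
Comparison with a ball centered at $x$ gives $\int_{E_k^c}|x-y|^{-d-\al}dy\ge c|E_k|^{-\al/d}$. Therefore
\begin{equation}\label{eq:blow}
k^{-m}I(k,t)\ge c\,k^{\frac\al d-m}\,(k|E_k|)^{-\frac\al d}\int(\mu(t)-k)_+dx .
\end{equation}
Since $\mu(t)$ is integrable, $k|E_k|\to0$ as $k\to0$. If $md\ge\al$, the right-hand side thus tends to $+\infty$ for almost every $t$. But \eqref{eq:level} bounds the time integral of $\al k^{-m}I(k,t)$ by $\sup_t\|\mu(t)\|_{L^1}$. This contradicts Fatou's lemma.
\end{proof}

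\begin{remark}
The $L^p$ dissipation inequalities of \cite{CdC} are enough for this conclusion. Their dissipation term is $\al p(p-1)\int_0^\infty k^{p-2-m}I(k,t)\,dk$. As $p\downarrow1$, the probability measure $(p-1)k^{p-2}dk$ on $(0,1)$ concentrates at $0$, so this term diverges by \eqref{eq:blow}. Thus, if $md\ge\al$, no positive function in $L^\infty_t(L^1\cap L^\infty)$ satisfies these inequalities on $\R^d$.
\end{remark}

\subsection{The approximate problem.}

Fix an even $\xi\ge0$ in $C_c^\infty(\{1<|x|<2\})$ of integral one. Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Given a continuous function $\varphi\ge0$, we look for $\mu_n=u_n+\ep_n$, where $\ep_n=e^{-n}$, solving
\begin{equation}\label{eq:approx}
\p_t\mu_n+\div(\mu_n^{-m}V[\mu_n])=\ep_n\Delta\mu_n-\varphi(t)\,n^{-d}\xi(x/n)\,\vartheta(u_n/\ep_n),
\end{equation}
with $0\le u_n(0)\in C_c^\infty$. The last term is a sink that recedes to infinity.

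This problem has a unique global classical solution. To see it, extend $(u+\ep_n)^{-m}$ to a smooth bounded positive function $f(u)$, and move $f(0)\A$ into the linear part. If $(\al-1)_+<\nu<1$, then $\|V[u]\|_\infty\le C\|u\|_{L^1\cap C^\nu}$, so Duhamel's formula gives a local solution in $L^1\cap C^\nu$. The maximum principle gives $0\le u_n\le\|u_n(0)\|_\infty$, and $\int u_n$ varies only through the sink. Duhamel's formula then bounds the $C^\nu$ norm by a linear Gr\"onwall inequality. Evenness is preserved, by uniqueness.

Since the sink has a favorable sign, $\mu_n$ satisfies \eqref{eq:kato} with the additional term $\ep_n\int_E\Delta\psi$ on the right.

\begin{lemma}[Compactness]\label{lem:comp}
Suppose that, on each compact subinterval of $(0,T)$ and uniformly for large $n$, the functions $\mu_n$ are bounded, locally bounded away from $0$, and such that $\int(\mu_n-k)_+$ is bounded for each $k>0$. Suppose also that either $\int u_n$ is bounded on $(0,T)$, or the $\mu_n$ are even and uniformly bounded. Then a subsequence converges in $L^2_{loc}$ to an entropy solution.
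\end{lemma}

\begin{proof}
Multiply \eqref{eq:approx} by $(\mu_n^{1+m}-k^{1+m})_+/(1+m)$ and integrate by parts. The transport term becomes $\E(\mu_n,(\mu_n-k)_+)$, which dominates $\E((\mu_n-k)_+,(\mu_n-k)_+)$. So $(\mu_n-k)_+$ is bounded in $L^2_{loc}H^{\al/2}$. By the lower bound, $\mu_n$ is bounded in $L^2_{loc}H^{\al/2}_{loc}$.

Since $\al-1<\al/2$, the field $V[\mu_n]$ is bounded in $L^2_{loc}$, and so is the flux. The Aubin--Lions lemma gives a subsequence converging to some $\mu$ in $L^2_{loc}$ and almost everywhere. Under either hypothesis, the contribution of $\{|y|>R\}$ to the field tends to $0$ locally as $R\to\infty$, uniformly in $n$. Hence $V[\mu_n]\rightharpoonup V[\mu]$ in $L^2_{loc}$. We can therefore pass to the limit in the equation, and in the left-hand side of \eqref{eq:entropy}. The viscous contribution is a term of favorable sign plus $O(\ep_n)$.

For the right-hand side, put $h(a,x)=\int_0^ak^{-m}\phi\,dk$. Split the increment of $h(\mu_n,\cdot)$ as
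\[
\big[h(\mu_n(x),x)-h(\mu_n(y),x)\big]+\big[h(\mu_n(y),x)-h(\mu_n(y),y)\big].
\]
The first bracket gives a nonnegative integrand, to which Fatou's lemma applies. The second is $O(\min(1,|x-y|))$, and it vanishes unless $x$ or $y$ lies in a fixed compact set. Its contribution is uniformly integrable by the local $H^{\al/2}$ bound.
\end{proof}

For the rest of this section, $md<\al$. We take $\varphi=-M'$, with $M\equiv M_0$ and $T=\infty$ in case $(ii)$ of Theorem \ref{thm:mass}. We choose data $u_n(0)$ of mass $M_0$ converging narrowly to $\mu_0$, with $u_n(0)\le\log n$ for large $n$. They are even if $\mu_0$ is even, and their supports are uniformly bounded in case $(iii)$. Note that
\[
M(t)\le\int u_n(t)\,dx\le M_0 .
\]

\paragraph{Upper bound.}
We argue at a maximum point $x$, as in \cite{CVi,CdC}. For every $r>0$,
\[
\A u_n(x)\ge c\|u_n\|_\infty r^{-\al}-CM_0r^{-d-\al}.
\]
Optimizing in $r$ gives $\frac d{dt}\|u_n\|_\infty\le-cM_0^{-\al/d}\|u_n\|_\infty^{1-m+\al/d}$ as long as $\|u_n\|_\infty\ge\ep_n$. Hence
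\begin{equation}\label{eq:sup}
\|u_n(t)\|_\infty\le\ep_n+CM_0^{\al\be}t^{-d\be}.
\end{equation}

\paragraph{Tails.}
Repeat the proof of Lemma \ref{lem:loc} with $\ep=\ep_n$ and $\delta=1/n$. As $\Lo_F$ annihilates constants, $u_n$ replaces $\mu$ in the long range integrals. The viscous term is at most $C\ep_n\sup\ell^{-2}\int_E\Psi\le CM_0ne^{-n}$. If $An^{1/m}\ge\log n$, then $u_n(0)\le\Psi$ on $\{\chi=0\}$, and we obtain
\begin{equation}\label{eq:locn}
\int\big(u_n(t)-A\chi^{-1/m}\big)_+dx\le\int_{\supp\chi}u_n(0)\,dx+C_\chi M_0\,t\,(A^{-m}+ne^{-n}).
\end{equation}
Fix $T'<T$. Choose $\chi$ vanishing on a large ball, and then $A$ large. Since $\chi^{-1/m}$ is integrable at infinity,
\begin{equation}\label{eq:tight}
\lim_{r\to\infty}\limsup_{n\to\infty}\sup_{t\le T'}\int_{|x|>r}u_n(t)\,dx=0 .
\end{equation}
In case $(iii)$, we can make the first term on the right of \eqref{eq:locn} vanish. Taking $A=r^{(b-d)/(1+m)}$ then gives, for $r\ge1$ and $t\le T'$,
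\begin{equation}\label{eq:rate}
\int_{|x|>r}u_n(t)\,dx\le C_{T'}\,(r^{-\eta_0}+ne^{-n}),\qquad\eta_0:=\frac{m(b-d)}{1+m}.
\end{equation}

\subsection{The lower barrier.}

Define
\[
P(y):=\jb y^{mb}\quad\text{in case }(ii),\qquad P(y):=\jb y^{\al}\big(1+\jb y^{-\eta}\big)\jb{y/n}^{-\eta}\quad\text{in case }(iii).
\]
Here $0<\eta\le\frac12\min(1,\eta_0)$ is so small that
\[
\frac{\al-\eta}m\ge d+\eta,\qquad\frac{(1+m)(\al-\eta)}m\ge d+\al+\eta .
\]
This is possible because $md<\al$. In both cases, $|\nab^j\log P|\le C\jb y^{-j}$ for $j=1,2$.

Let $\sigma(y):=\al-y\cdot\nab\log P(y)$. In case $(ii)$, $\sigma\ge\al-mb>0$. In case $(iii)$,
\begin{equation}\label{eq:sigma}
\sigma=\frac\al{\jb y^2}+\frac{\eta|y|^2}{\jb y^2(1+\jb y^\eta)}+\frac{\eta|y|^2}{n^2+|y|^2}\ge c\max\big(\jb y^{-\eta},n^{-\eta}\big),
\end{equation}
and $P\ge\jb y^{\al-\eta}$. Consequently, in both cases and uniformly in $n$,
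\begin{equation}\label{eq:P}
P^{-1/m}\jb y^d+P^{-(1+m)/m}\jb y^{d+\al}\le C\sigma .
\end{equation}

\begin{prop}\label{prop:lower}
For each $T'<T$, there are $\rho\ge1$ and $\lambda>0$ such that, for all large $n$,
\[
\mu_n(t,x)>\psi(t,x):=\lambda\,t^{\frac1{1+m}}P(x/\rho)^{-1/m}\qquad\text{on }[0,T']\times\R^d .
\]
\end{prop}

\begin{proof}
We have $\mu_n\ge\ep_n$, while $\psi$ vanishes at $t=0$ and at infinity. If the claim fails, there is a first contact point $(t,x)$, with $t>0$. Put $F=\psi^{-m}$ and $L=\rho\jb{x/\rho}$, and evaluate $\sigma$ at $x/\rho$. At this point, \eqref{eq:approx} gives
\begin{equation}\label{eq:contact}
\Lo_F\mu_n\le\p_t\psi-\ep_n\Delta\psi+\varphi\,n^{-d}\xi(x/n).
\end{equation}

The kernel is
\[
K_F(x,z)=F(x)\,\frac{\sigma+z\cdot\nab\log F(x)}{|x-z|^{d+\al}},\qquad|\nab\log F(x)|\le\frac CL .
\]
So, for a small constant $c_0$ and $r_x:=c_0\sigma L$, it has the following three properties:
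\[
K_F(x,\cdot)\ge0\ \text{ on }Q:=B(x,c_0L),\qquad K_F(x,\cdot)\ge c\,\sigma FL^{-d-\al}\ \text{ on }B(0,r_x),
\]
\[
K_F(x,\cdot)\ge-CFL^{-d-\al}\ \text{ outside }Q.
\]
In the integral \eqref{eq:L}, write
\[
\mu_n(z)-\mu_n(x)=
\begin{cases}
(\mu_n-\psi)(z)+(\psi(z)-\psi(x)),& z\in Q,\\
u_n(z)-(\psi(x)-\ep_n),& z\notin Q.
\end{cases}
\]
In both lines, the second term contributes at least $-CF\psi L^{-\al}$. On $Q$, we have $\mu_n-\psi\ge\max(0,u_n-\psi)$ and $\int_Q\psi\le C\psi(x)L^d$. Altogether,
\begin{equation}\label{eq:low}
\Lo_F\mu_n(x)\ge FL^{-d-\al}\Big(c\,\sigma\int_{|z|<r_x}u_n-C\int_{|z|>r_x}u_n-C\psi(x)L^d\Big).
\end{equation}

The total mass is at least $M(T')>0$. We claim that $\sigma^{-1}\int_{|z|>r_x}u_n$ is as small as we wish, uniformly in $(t,x)$, once $\rho$ and $n$ are large. In case $(ii)$, this follows from \eqref{eq:tight} and $r_x\ge c\rho$. In case $(iii)$, we have $r_x\ge c\rho\jb{x/\rho}^{1-\eta}$. By \eqref{eq:rate} and \eqref{eq:sigma}, the quantity is then at most $C(\rho^{-\eta_0}+n^{1+\eta}e^{-n})$.

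Fix such a $\rho$. From now on, constants may depend on $\rho$, $T'$ and $M$. By \eqref{eq:P}, $\psi L^d\le C\lambda\sigma$. So, for $\lambda$ small, \eqref{eq:low} becomes
\[
\Lo_F\mu_n(x)\ge c\,\sigma FL^{-d-\al}.
\]
On the other hand, \eqref{eq:P} also gives
\[
\p_t\psi+\ep_n|\Delta\psi|\le C\psi/t\le C\lambda^{1+m}\,\sigma FL^{-d-\al}.
\]
The sink is present only in case $(iii)$, and only for $n<|x|<2n$. There $\sigma\ge c$ and $F\ge c\lambda^{-m}n^\al$, so the sink is at most $C\lambda^m\sigma FL^{-d-\al}$. For $\lambda$ small, these bounds contradict \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass} $(ii)$ and $(iii)$]
In both cases $P\le2\jb y^\al$. So Proposition \ref{prop:lower} and \eqref{eq:sup} allow us to apply Lemma \ref{lem:comp}. The limit $\mu$ is an entropy solution on $(0,T)$, and in case $(ii)$ it obeys the stated bounds.

On the support of the sink, $\mu_n\ge c\,t^{1/(1+m)}n^{-\al/m}$. This exceeds $2\ep_n$ for $t_n\le t\le T'$, with $t_n\to0$. At those times $\vartheta(u_n/\ep_n)=1$ on the support of the sink, so $\int u_n(t)\to M(t)$. By \eqref{eq:tight}, $\int\mu(t)=M(t)$.

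It remains to identify the datum. Letting $n\to\infty$ in \eqref{eq:locn} shows that $\mu$ satisfies \eqref{eq:loc} with the given measure $\mu_0$. In particular, $\mu(t)$ is tight as $t\to0$. Given a compact set $S$ and a compact neighborhood $S'$ of it, choose $\chi=1$ on $S$ with $\supp\chi\subset S'\cup\{|x|\ge r\}$. Then
\[
\limsup_{t\to0}\int_S\mu(t)\,dx\le A|S|+\mu_0(S')+\mu_0(\{|x|\ge r\}).
\]
Let $A\to0$, $r\to\infty$ and $S'\downarrow S$. Since $M(t)\to M_0$, the portmanteau theorem shows that $\mu(t)\to\mu_0$ narrowly.
\end{proof}

\section{Self-similar asymptotics.}\label{sec:ss}

We first recall the profiles, following the transformation of \cite{STV15}. Put $p=1/(1+m)$. The condition $md<\al$ reads $p>d/(d+\al)$. In this range we use the following results of V\'azquez \cite{V14}. The equation $\p_tU+\A U^p=0$ has a unique fundamental solution of each mass, and this solution is nondecreasing with respect to the mass. It is self-similar. Its profile $U_1$ is continuous, positive and radially nonincreasing, and satisfies
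\[
U_1\le C\jb x^{-d-\al},\qquad\A U_1^p=c\,\div(xU_1)\quad\text{for some }c>0 .
\]

A suitable multiple $B$ of $U_1^p$ solves $\A B=\be\div(xB^{1+m})$. A radial distributional vector field with zero divergence on $\R^d$ vanishes, so
\begin{equation}\label{eq:profile}
V[B]=\be\,xB^{1+m},\qquad0<B\le C\jb x^{-b}.
\end{equation}
The functions $\lambda^{\al/m}B(\lambda x)$ satisfy \eqref{eq:profile} as well. Their masses $N$ cover $(0,\infty)$, and they are the profiles $B_N$.

The map $U\mapsto\lambda^{\al/(1-p)}U(t,\lambda x)$ sends fundamental solutions to fundamental solutions, with a mass increasing in $\lambda$. Hence $\lambda^{\al/m}B(\lambda x)$ is nondecreasing in $\lambda$. It follows that $B\in W^{1,1}$ and
\begin{equation}\label{eq:star}
0\le-m\,x\cdot\nab B\le\al B .
\end{equation}
This is exactly the hypothesis of Lemma \ref{lem:anti} for $F=B^{-m}$.

\begin{prop}\label{prop:doeblin}
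Let $\mu$ be an even entropy solution of finite mass, let $N>0$, and set $w=\mu-\B_N$. For every $\varrho>0$, there is $c_\varrho>0$ such that
\begin{equation}\label{eq:doeblin}
\frac d{dt}\int w_+\,dx\le-\frac{c_\varrho}t\min\Big(\int_{|x|<\varrho t^\be}w_+\,dx,\ \int_{|x|<\varrho t^\be}w_-\,dx\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $B=B_N$, and work on a compact time interval in $(0,\infty)$. Let $\omega_h$ be a radially nonincreasing mollifier. Set $B^h=B\ast\omega_h$ and
\[
\psi=t^{-d\be}B^h(t^{-\be}x)+\ep,\qquad F=\psi^{-m}.
\]
The function $B^h$ is radially nonincreasing, and
\[
x\cdot\nab B^h=(x\cdot\nab B)\ast\omega_h+B\ast\div(x\omega_h).
\]
The last term tends to $0$ uniformly and in $L^1$ as $h\to0$. For fixed $\ep$ and small $h$, \eqref{eq:star} therefore gives $0\le x\cdot\nab F\le\al F$.

We apply Lemma \ref{lem:kato}, and first examine its right-hand side. We have $V[B^h]=\be(xB^{1+m})\ast\omega_h$, and the field $xB^{1+m}$ is bounded with integrable divergence. So, as $h\to0$, the residual $\Lo_F\psi-\p_t\psi$ converges in $L^1$ to
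\[
\frac\be t\div\big(x\,G_\ep(\B_N)\big),\qquad G_\ep(a):=a-\frac{a^{1+m}}{(a+\ep)^m}.
\]
We have $|G_\ep(a)|+a|G_\ep'(a)|\le Ca$, and the left-hand side tends to $0$ with $\ep$. By \eqref{eq:star} and dominated convergence, the residual tends to $0$ in $L^1$ as $\ep\to0$.

Next, we bound $\mathcal D$ from below. By Lemma \ref{lem:anti}, its integrands are nonnegative. Let $R=\varrho t^\be$, and keep only the points $|x|>R$ and $|y|<R$. Each such $x$ belongs to $E$ or to $E^c$, so
\[
\mathcal D\ge\int_{|x|>R}\frac{\al F-x\cdot\nab F}{(2|x|)^{d+\al}}\,dx\ \min\Big(\int_{|y|<R}(\mu-\psi)_+,\int_{|y|<R}(\mu-\psi)_-\Big).
\]
In polar coordinates, the first integrand is a multiple of $-\p_r(r^{-\al}F)$. Since $F$ is bounded, the first integral equals $cR^{-\al}F(R)$. As $h\to0$ and $\ep\to0$, this tends to $c\,\varrho^{-\al}B(\varrho)^{-m}/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
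If $N=0$, the statements follow from \eqref{eq:level}. Let $N>0$. Point $(i)$ is contained in \eqref{eq:doeblin}.

For the other points, let $M_0$ bound the mass. Entropy solutions are invariant under $\mu\mapsto\lambda^{d\be}\mu(\lambda t,\lambda^\be x)$. Apply Lemma \ref{lem:loc} to these rescalings, with a fixed $\chi$ supported in $\{|x|\ge1\}$, and optimize in $A$. This gives a function $\omega$, with $\omega(\varrho)\to0$ as $\varrho\to\infty$, such that
\begin{equation}\label{eq:scaled}
\int_{|x|>\varrho t^\be}\mu(t)\,dx\le\mu_0(\{|x|\ge t^\be\})+\omega(\varrho).
\end{equation}

Let $N$ be the limiting mass, and set $X(t)=\int w_+\,dx$. Then
\[
\int w_-\,dx=X(t)-\Big(\int\mu(t)\,dx-N\Big).
\]
Recall also that $w_+\le\mu$ and $w_-\le\B_N$. Given $\eta>0$, we can therefore use \eqref{eq:scaled} to choose $\varrho$ and $t_0$ such that the minimum in \eqref{eq:doeblin} is at least $X(t)-\eta$ for $t\ge t_0$. Hence
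\[
X(t)\le\eta+M_0\,(t_0/t)^{c_\varrho},\qquad t\ge t_0 .
\]
This shows that $X(t)\to0$, and then that $\int w_-\to0$, which proves $(ii)$. Under the assumptions of $(iii)$, every $t_0>0$ is admissible with the same $\varrho$. Letting $t_0\to0$ and then $\eta\to0$ gives $X\equiv0$. Since the masses are equal, $\mu=\B_N$.
\end{proof}

\section{Lifespan for slowly decaying data.}

In this section $md>\al$, $q=\al/m$ and $c_*:=\kappa(d-q)$, so that $T_\pm=A_\pm^m/(mc_*)$. The constant $\kappa$ is indeed positive. For $z=|x|^{-q}$, we have
\[
x\cdot V[z](x)=\frac12\int\frac{x\cdot h}{|h|^{d+\al}}\big(z(x-h)-z(x+h)\big)\,dh,
\]
and the integrand is positive almost everywhere.

Let $\Phi=\jb x^{-q}$. As $\rho\to\infty$, the function $\rho^q\Phi(\rho\,\cdot)$ tends to $|x|^{-q}$ in $L^1_{loc}$, and smoothly away from $0$. Since $\Lo_{|x|^\al}|x|^{-q}=-c_*|x|^{-q}$, we deduce that
\begin{equation}\label{eq:Phi}
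\Lo_{\Phi^{-m}}\Phi=-(c_*+\omega)\,\Phi,\qquad|\Phi^{-m}V[\Phi]|\le C\jb x\Phi,
\end{equation}
where $\omega$ is now a continuous function on $\R^d$ tending to $0$ at infinity. Because $mq=\al$, both barriers below satisfy the hypothesis of Lemma \ref{lem:anti}.

\begin{proof}[Proof of Theorem \ref{thm:life}]
\textbf{Existence up to $T_-$.}
Solve \eqref{eq:approx} with $\varphi=0$ and with even data such that $\mu_0<\mu_n(0)\le\mu_0+2\ep_n$. Then $\mu_n$ is uniformly bounded, and
\[
\int(\mu_n(t)-k)_+\le\int(\mu_0+2\ep_n-k)_+ .
\]
To apply Lemma \ref{lem:comp}, we need a lower bound.

Fix $0<a_0<A_-$ and $\delta>0$. Choose $C_\delta>0$ such that $\omega\le\delta+C_\delta\jb x^{-2}$. Consider
\[
\psi=a(t)\big(\rho(t)^2+|x|^2\big)^{-q/2},\qquad\dot a=-(c_*+2\delta)\,a^{1-m},\qquad q\dot\rho=C_\delta\,a^{-m}\rho ,
\]
with $a(0)=a_0$. Since $\mu_0$ is continuous and positive, we can choose $\rho(0)\ge1$ so large that $\psi(0)\le\mu_0$. By \eqref{eq:Phi} and scaling,
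\[
\Lo_{\psi^{-m}}\psi-\p_t\psi=a^{-m}\big(2\delta+C_\delta\jb{x/\rho}^{-2}-\omega(x/\rho)\big)\psi\ge\delta a^{-m}\psi .
\]
At a first contact point between $\mu_n$ and $\psi$, Lemma \ref{lem:anti} gives $\Lo_{\psi^{-m}}\mu_n\ge\Lo_{\psi^{-m}}\psi$. Hence, at that point,
\[
\p_t(\mu_n-\psi)\ge(\delta a^{-m}-C\ep_n)\psi ,
\]
which is positive for large $n$. This is impossible. So $\mu_n>\psi$ as long as $a>0$, that is, for $t<a_0^m/(m(c_*+2\delta))$. These times exhaust $(0,T_-)$, and Lemma \ref{lem:comp} provides a bounded even entropy solution $\mu$.

The lower bound holds down to $t=0$. So the flux is locally square integrable up to $t=0$, and $\mu(t)\rightharpoonup\mu_0$. Moreover, $\int(\mu(t)-k)_+\le\int(\mu_0-k)_+$ for every $k>0$. Thus any Young measure generated as $t\to0$ achieves equality in Jensen's inequality for all the functions $(\cdot-k)_+$, and is a Dirac mass. It follows that $\mu(t)\to\mu_0$ in $L^1_{loc}$. By Scheff\'e's lemma, $(\mu(t)-k)_+\to(\mu_0-k)_+$ in $L^1$.

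\bigbreak
\noindent\textbf{Non-existence beyond $T_+$.}
Let $\mu$ be a bounded even entropy solution on $(0,T)$, with $T>T_+$. Choose $a_0>A_+$ and $\delta\in(0,c_*)$ such that
\[
T':=\frac{a_0^m}{m(c_*-\delta)}<T .
\]
Let $a$ solve $\dot a=-(c_*-\delta)a^{1-m}$ with $a(0)=a_0$, so that $a(T')=0$. For $t<T'$, set
\[
U=a(t)\Phi,\qquad\psi=U+e(t),\qquad F=\psi^{-m},\qquad z=U/\psi\in(0,1),
\]
where $e>0$ will be chosen. Since $F=z^mU^{-m}$,
\[
\Lo_F\psi=z^m\Lo_{U^{-m}}U-U^{-m}V[U]\cdot\nab z^m .
\]
We have $1-z^m+\jb x|\nab z^m|\le C(1-z)$ and $U(1-z)\le e$. Thus \eqref{eq:Phi} gives
\[
\Lo_F\psi\le\Lo_{U^{-m}}U+C_1a^{-m}e .
\]
Take $e(t)=\ep\exp(C_1\int_0^ta^{-m})$. Then
\[
\Lo_F\psi-\p_t\psi\le a^{1-m}(-\delta-\omega)_+\Phi .
\]
The function $(-\delta-\omega)_+$ has compact support, and $\int_0^{T'}a^{1-m}dt=a_0/(c_*-\delta)$. The function $(\mu_0-a_0\Phi)_+$ has compact support too, because $a_0>A_+$. We apply Lemma \ref{lem:kato}, in which $\mathcal D\ge0$ by Lemma \ref{lem:anti}, and let $\ep\to0$. This gives a constant $C_2$ such that
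\[
\int\big(\mu(t)-a(t)\Phi\big)_+dx\le C_2,\qquad t<T'.
\]

Given $k>0$, we have $a(t)\Phi\le k$ for $t$ close to $T'$. By \eqref{eq:level}, $\int(\mu(t)-k)_+\le C_2$ for all $t>T'$. Letting $k\to0$, we find that $\mu$ is an entropy solution of finite mass on $(T',T)$. This contradicts Theorem \ref{thm:mass} $(i)$.
\end{proof}

\end{document}
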